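\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}

\title{$L_\infty$ Hausdorff Distance Under Translation:\\ A Simpler Algorithm for the Generalized Klee's Measure Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan [SoCG'23] computed the minimum directed $L_\infty$ Hausdorff distance between two $n$-point sets under translation in time close to $n^d$, by solving a generalization of Klee's measure problem to $N$ colored orthants in $\R^d$. His algorithm takes $O(N^{d/2}\log^{d/2}N)$ time for volume and, with bit packing, $O(N^{d/2}(\log\log N)^{O(1)})$ time for emptiness and depth.

We give a simpler, self-contained proof of his theorem. One divide-and-conquer algorithm solves all three versions in $O(N^{d/2})$ time for any constant $d\ge 3$. It needs no auxiliary boxes, no subroutine for Klee's measure problem, and no bit packing. The Hausdorff distance problem can consequently be solved in $O(n^d)$ expected time.
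\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit a basic problem in geometric pattern matching:

\begin{problem}\label{p:opt}
\emph{($L_\infty$ Translational Hausdorff)}\ \
For sets $P,Q\subset\R^d$ with $|P|=n$ and $|Q|=m$, find
\[ \min_{v\in\R^d}\ \max_{p\in P}\ \min_{q\in Q}\ \|p+v-q\|_\infty. \]
\end{problem}

Its study began with Huttenlocher and Kedem~\cite{HK90}. Chew and Kedem~\cite{CK98} solved the planar case in $O(mn\log^2(mn))$ time. For $m=n$, Chew, Dor, Efrat, and Kedem~\cite{CDEK99} obtained bounds near $n^3$ for $d=3$ and near $n^{5d/4}$ for $d\ge 8$. In 2023, Chan~\cite{Chan23} brought the running time down to about $(mn)^{d/2}$ for every constant $d\ge4$. The recent study of Angrick, Buchin, Gokaj, and K\"unnemann~\cite{ABGK26} lists his bound as the best available in these dimensions.

We give a simpler proof of Chan's algorithmic theorem and its corollary \cite[Theorem~2.1 and Corollary~2.2]{Chan23}. The proof also lowers each of the time bounds, as shown in Table~\ref{tbl}.

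\begin{table}[ht]
\centering
\begin{tabular}{l|ll}
 & previous bound~\cite{Chan23} & new bound\\\hline
Problem~\ref{p:klee}(a,b) & $N^{d/2}(\log\log N)^{O(1)}$ & $N^{d/2}$\rule{0pt}{1.2em}\\
Problem~\ref{p:klee}(c) & $N^{d/2}\log^{d/2}N$ & $N^{d/2}$\\
Problem~\ref{p:dec} & $N^{d/2}(\log\log N)^{O(1)}$ & $N^{d/2}$\\
Problem~\ref{p:opt}, randomized & $N^{d/2}(\log\log N)^{O(1)}$ & $N^{d/2}$\\
Problem~\ref{p:opt}, deterministic & $N^{d/2}\log N\,(\log\log N)^{O(1)}$ & $N^{d/2}\log N$
\end{tabular}
\caption{Running times for constant $d\ge 4$. For Problems~\ref{p:opt} and~\ref{p:dec}, $N=mn$.}\label{tbl}
\end{table}

\paragraph{From Hausdorff distance to colored orthants.}
We recall the reductions used in~\cite{CDEK99,Chan23}. Give the point $q-p$ the color $p$, for all $p\in P$ and $q\in Q$. A translation $v$ achieves distance at most $r$ exactly when it lies within distance $r$ of a point of each color. For $r>0$, rescaling turns this test into the following problem, with $N=mn$.

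\begin{problem}\label{p:dec}
\emph{(Decision Version)}\ \
Given $N$ colored axis-aligned unit hypercubes in $\R^d$, decide whether some point is covered by all the colors.
\end{problem}

An \emph{orthant} is a product of $d$ sets, each an open or closed half-line or all of $\R$. Within a half-open cell of the unit grid, a unit hypercube coincides with an orthant. This leads to the central problem.

\begin{problem}\label{p:klee}
\emph{(Generalized Klee's Measure Problem)}\ \
The input is $N$ colored orthants in $\R^d$. Writing $S_\chi$ for the union of those with color $\chi$,
\begin{enumerate}
\item[\rm(a)] test whether $\bigcap_\chi S_\chi$ is empty;
\item[\rm(b)] find a point lying in as many, or as few, of the sets $S_\chi$ as possible;
\item[\rm(c)] find the volume of $\bigcap_\chi S_\chi$.
\end{enumerate}
\end{problem}

Klee's original problem asks for the volume of a union of boxes. It corresponds to the case in which every color consists of halfspaces, so that every $S_\chi$ is the complement of a box. Improving on Overmars and Yap~\cite{OY91}, Chan~\cite{Chan13} solved that problem in $O(N^{d/2})$ time. His algorithm cuts a cell along the axes in cyclic order, balancing a weighted count of the $(d-2)$-faces that meet the cell. Between cuts it eliminates the objects that depend on only one coordinate.

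With colors, this count misses something. Once the $(d-2)$-faces of a color's orthants have all left the cell, the color becomes the complement of a box, and this box can have $(d-2)$-faces that belong to none of the orthants. The algorithm of~\cite{Chan23} moves such boxes to a second collection, where their weight is scaled by $1/\log N$. The weight then grows slightly at every level of recursion, and each leaf is left with $O(\log N)$ boxes. These are passed to the algorithm of~\cite{Chan13}. For (a) and (b), bit packing recovers most of the resulting loss.

We instead weigh each color as a whole, so that its future faces are paid for in advance. The orthants of a color have only constantly many \emph{types}, and we count pairs of types. If a cut keeps each type together, these pairs behave just like $(d-2)$-faces. If it separates a type, a second term of the weight drops by enough to pay for all the pairs on both sides. The recurrence is then the same as for ordinary boxes.

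The weight and its analysis (Lemma~\ref{lem:key}) are our contribution. The scheme of alternately simplifying and cutting, the axis-dependent scaling of weights, and the use of univariate functions to absorb slabs come from~\cite{Chan13}. The removal of redundant halfspaces within a color comes from~\cite{Chan23}. Treating sums and maxima together through a semiring is a standard device (see~\cite{AM00}).

\paragraph{Conditional lower bounds.}
Bringmann and Nusser~\cite{BN21} showed that the planar bound is nearly optimal under the Orthogonal Vectors Hypothesis. In a separate theorem, which we neither use nor reprove, Chan~\cite{Chan23} showed that the Combinatorial $k$-Clique Hypothesis rules out combinatorial $O((mn)^{d/2-\delta})$-time algorithms when $m=n^\gamma$ for a fixed $\gamma\le1$. Some restriction on $m$ is necessary: for $d=3$ and $n=m^{o(1)}$, almost linear time is possible~\cite{ABGK26}.

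\section{Algorithm}

Fix a constant $d\ge3$. We work in the real RAM model.

We treat the three parts of Problem~\ref{p:klee} together. Fix a commutative semiring and an element $z$ of it. An \emph{instance} $\gamma$ consists of
\begin{itemize}
\item nonempty ordered lists $X_1,\ldots,X_d$, with a semiring \emph{coefficient} $h_i(x)$ for each $x\in X_i$, and
\item a collection of colors, each a possibly empty list of orthants $I_1\times\cdots\times I_d$, where $I_i$ is a nonempty prefix or suffix of $X_i$.
\end{itemize}
Its \emph{size} is the total number of list elements, colors, and orthants. Let $\mu(x)$ be the number of colors that do not cover $x$. Our goal is to compute the \emph{value}
\[
V(\gamma)\ :=\ \sum_{x\in X_1\times\cdots\times X_d} h_1(x_1)\cdots h_d(x_d)\,z^{\mu(x)},
\]
where all operations are in the semiring and $z^0$ is its unit.

Problem~\ref{p:klee} takes this form after sorting. The input coordinates divide the $i$-th axis into $O(N)$ points and open intervals, and we let $X_i$ list these pieces. For (c), use ordinary arithmetic on $[0,\infty]$ with $0\cdot\infty=0$, let $h_i$ be length, and set $z=0$. For (a) and (b), use the $(\max,+)$ semiring with $h_i=0$ and $z=\pm1$, so that $V=\max_x(\pm\mu(x))$.

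\paragraph{Defining weights.}
Axis $i$ is \emph{active} for an orthant if $I_i\ne X_i$. The \emph{type} of the orthant records, for each $i$, whether $I_i$ is a proper prefix, a proper suffix, or all of $X_i$. There are $3^d$ types. For a given color and distinct axes $i,j$, let
\begin{align*}
t_i&:=\text{the number of distinct types in this color for which $i$ is active},\\
k_{ij}&:=\text{the number of orthants in this color for which both $i$ and $j$ are active},\\
e_{ij}&:=\max\{k_{ij}-1,\,0\}.
\end{align*}
Set $C:=2d^2\,9^d$. For $\ell=0,\ldots,d$, define the \emph{weight}
\[
W_\ell(\gamma)\ :=\ \sum_{\text{colors}}\ \sum_{i<j} w^\ell_{ij}\,\bigl(t_it_j+C\,e_{ij}\bigr),
\qquad\text{where}\quad w^\ell_{ij}:=2^{|\{i,j\}\cap\{1,\ldots,\ell\}|}.
\]
Thus passing from $W_{\ell-1}$ to $W_\ell$ doubles the terms that involve axis $\ell$, and $W_d=4W_0$. The input instance has $W_0=O(N)$.

\paragraph{Simplifying an instance.}
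The following three steps preserve the value.
\begin{enumerate}
\item Orthants of one color and one type are nested if that type has at most one active axis. Keep only the largest in each such group.
\item Suppose that no axis other than $i$ is active in some color (this includes empty colors). The points that it misses are those with $x_i\in J$, for a possibly empty interval $J$ of $X_i$. Multiply $h_i$ by $z$ on $J$ and delete the color. Do this for all such colors.
\item In each $X_i$, merge every maximal run of consecutive elements that no remaining orthant distinguishes, and add up their coefficients. This is valid by distributivity.
\end{enumerate}
Each step takes linear time. For step~2, we count the intervals containing each element by prefix sums, and look up the power of $z$ in a table of $z^0,\ldots,z^N$ computed at the start. We call the resulting instance \emph{simplified}.

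\begin{lemma}\label{lem:size}
Simplification leaves every $W_\ell$ unchanged. A simplified instance has size $O(1+W_0)$, and if $W_0=0$ it has no colors.
\end{lemma}
\begin{proof}
Steps 1 and 3 change no $t_i$ or $k_{ij}$, and step~2 deletes colors of weight zero. Each surviving color has two active axes, so it contributes at least $1$ to $W_0$. It has at most $2d+1$ orthants with fewer than two active axes. Its other orthants number at most $\sum_{i<j}k_{ij}$, and $k_{ij}\le t_it_j+Ce_{ij}$. Hence there are $O(W_0)$ colors and orthants. After step~3, each $|X_i|$ exceeds the number of orthants by at most one.
\end{proof}

\paragraph{Divide-and-conquer.}
Fix an axis $\ell$ and write $X_\ell=\{1,\ldots,s\}$. Let $\gamma[a,b]$ be the instance obtained by restricting $X_\ell$ to $\{a,\ldots,b\}$. Orthants are clipped, and discarded if they become empty. All colors are retained. The analysis rests on one inequality.

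\begin{lemma}\label{lem:key}
If $\gamma$ is simplified, then for every $a\in\{1,\ldots,s\}$,
\[ W_\ell(\gamma[1,a])+W_\ell(\gamma[a,s])\ \le\ 2\,W_{\ell-1}(\gamma). \]
\end{lemma}
\begin{proof}
We prove the inequality for each color separately. Call the two restrictions $L$ and $R$, and mark their counts by superscripts. By the definition of $w$, a quantity $f_{ij}$ satisfies $w^\ell_{ij}(f^L_{ij}+f^R_{ij})\le 2w^{\ell-1}_{ij}f_{ij}$ whenever
\begin{equation}\label{eq:split}
f^L_{ij}+f^R_{ij}\ \le\
\begin{cases} f_{ij}&\text{if $\ell\in\{i,j\}$,}\\ 2f_{ij}&\text{otherwise.}\end{cases}
\end{equation}

An orthant for which $\ell$ is inactive keeps its type on both sides. If $\ell$ is active, the boundary of $I_\ell$ falls between two consecutive elements, and exactly one of $\{1,\ldots,a\}$ and $\{a,\ldots,s\}$ contains them both. Say that the orthant \emph{belongs} to that side. There it keeps its type. On the other side it either disappears or has $\ell$ made inactive, and its type and side determine which.

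It follows that $k^L_{\ell j}+k^R_{\ell j}=k_{\ell j}$, and that $k^L_{ij},k^R_{ij}\le k_{ij}$ for $i,j\ne\ell$. So $e_{ij}$ always satisfies~(\ref{eq:split}). It remains to account for the terms $t_it_j$.

\smallskip
\emph{Case 1: no two orthants of the same type belong to different sides.}
Then each type gives rise to at most one type on each side, and $\ell$ stays active on at most one side. Hence $t^L_\ell+t^R_\ell\le t_\ell$, and $t^L_j,t^R_j\le t_j$ for $j\ne\ell$. Thus $t_it_j$ satisfies~(\ref{eq:split}) as well.

\smallskip
\emph{Case 2: two orthants of the same type belong to different sides.}
By step~1 of the simplification, this type has a second active axis $j$. Then $k^L_{\ell j}$ and $k^R_{\ell j}$ are both positive, so
\[ e^L_{\ell j}+e^R_{\ell j}\ =\ k_{\ell j}-2\ =\ e_{\ell j}-1. \]
The $e$-terms therefore leave a slack of at least $w^\ell_{\ell j}\,C\ge 2C$. This covers all the $t$-terms of $L$ and $R$, whose total is at most $2\cdot\binom d2\cdot 4\cdot 9^d\le 2C$.
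\end{proof}

To choose a cut, call $a\in\{1,\ldots,s\}$ \emph{light} if $W_\ell(\gamma[1,a])\le W_{\ell-1}(\gamma)$, and \emph{heavy} otherwise. Declare $0$ light and $s+1$ heavy. Bisection, always keeping a light lower end and a heavy upper end, finds a light $a$ such that $a+1$ is heavy. No monotonicity is needed. There are $O(\log 2s)$ probes, each taking linear time.

Split $\gamma$ into $\gamma[1,a]$ and $\gamma[a+1,s]$, omitting a part whose range is empty. The values of the parts add up to $V(\gamma)$, and each part $\gamma'$ satisfies
\begin{equation}\label{eq:child}
W_\ell(\gamma')\ \le\ W_{\ell-1}(\gamma).
\end{equation}
For the first part, this holds because $a$ is light. For the second, it follows from Lemma~\ref{lem:key} applied at the heavy position $a+1$.

\paragraph{Putting it together.}
The complete algorithm, started with $\ell=1$, is as follows.
\begin{quote}
Simplify $\gamma$. If no color remains, every $X_i$ has a single element; return the product of the $d$ coefficients. Otherwise, split $\gamma$ along axis $\ell$ as above, recurse on the parts with the next axis in cyclic order, and return the sum of the answers.
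\end{quote}
To report an optimal point in part (b), let each list element remember one original piece of its axis. Whenever a maximum is taken, whether in step~3 or between recursive answers, keep the pieces that attain it.

Let $T(W)$ bound the running time on a simplified instance with $W_0\le W$, starting at axis~$1$. One round through the $d$ axes produces at most $2^d$ instances. Instances never grow, so by Lemma~\ref{lem:size} the round takes $O(W\log 2W)$ time when $W\ge1$. By~(\ref{eq:child}), each instance $\gamma'$ that completes the round has
\[ 4\,W_0(\gamma')\ =\ W_d(\gamma')\ \le\ W_0(\gamma). \]
Consequently,
\[ T(W)\ \le\ 2^d\,T(W/4)+O(W\log 2W). \]
For $W<1$ we have $T(W)=O(1)$, since weights are integers. As $\log_4 2^d=d/2>1$, the recurrence gives $T(W)=O(W^{d/2})$. The input has $W_0=O(N)$, and we have proved:

\begin{theorem}\label{thm:main}
For any constant $d\ge3$, all three parts of Problem~\ref{p:klee} can be solved deterministically in $O(N^{d/2})$ time.
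\end{theorem}

\begin{corollary}
For any constant $d\ge3$, Problem~\ref{p:dec} can be solved in $O(N^{d/2})$ time. Problem~\ref{p:opt} can be solved in $O((mn)^{d/2}\log(mn))$ deterministic time, or in $O((mn)^{d/2})$ expected time.
\end{corollary}
\begin{proof}
We follow the reductions in~\cite{Chan23}. For Problem~\ref{p:dec}, distribute the hypercubes, which may be open or closed, among the half-open cells of the unit grid, using the floor function and sorting. Each meets at most $2^d$ cells. In every cell met by all colors, solve Problem~\ref{p:klee}(a), adding $2d$ single-halfspace colors to confine the answer to the cell. These instances have total size $O(N)$, so their total cost is $O(N^{d/2})$.

The optimum in Problem~\ref{p:opt} is half the side length of the smallest hypercube that contains all colors among the $N=mn$ points $q-p$. We can test whether this length is zero by sorting, and compare it with any positive number by solving Problem~\ref{p:dec}. The length is a difference of two coordinates, so binary search over the $O(N^2)$ differences finds it with $O(\log N)$ comparisons. The difference of any given rank can be selected in $O(N\log N)$ time~\cite{FJ84}; for $d\ge4$ we may simply sort them all.

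For the randomized bound we use Chan's reduction from optimization to decision~\cite[Section~4.2]{Chan99}: if, for a constant $c>1$, the side length of the smallest hypercube containing all colors among $N$ points can be compared with a given number in $O(N^c)$ time, then it can be computed in $O(N^c)$ expected time.
\end{proof}

\section{Final Remarks}

Theorem~\ref{thm:main} solves the colored problem within the $O(N^{d/2})$ bound that \cite{Chan13} gives for Klee's measure problem. When every color consists of halfspaces, all the $e_{ij}$ vanish and $t_it_j$ counts the $(d-2)$-faces of the complementary box orthogonal to axes $i$ and $j$. Our weight then reduces to the face count of that paper. We have made no attempt to optimize the constant $C$.

Two questions remain. One is whether the logarithmic factor in the deterministic bound for Problem~\ref{p:opt} can be removed. The other is whether the word-level speedups known for box depth~\cite{Chan13} can take parts (a) and (b) of Problem~\ref{p:klee} below $N^{d/2}$.

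\small
\begin{thebibliography}{99}

\bibitem{AM00}
S.~M. Aji and R.~J. McEliece.
The generalized distributive law.
\emph{IEEE Trans. Inform. Theory}, 46(2):325--343, 2000.

\bibitem{ABGK26}
S.~Angrick, K.~Buchin, G.~Gokaj, and M.~K\"unnemann.
Computing $L_\infty$ Hausdorff distances under translations: The interplay of dimensionality, symmetry and discreteness.
arXiv:2603.08890, 2026.

\bibitem{BN21}
K.~Bringmann and A.~Nusser.
Translating Hausdorff is hard: Fine-grained lower bounds for Hausdorff distance under translation.
In \emph{Proc. 37th SoCG}, 2021. arXiv:2101.07696.

\bibitem{Chan99}
T.~M. Chan.
Geometric applications of a randomized optimization technique.
\emph{Discrete Comput. Geom.}, 22:547--567, 1999.

\bibitem{Chan13}
T.~M. Chan.
Klee's measure problem made easy.
In \emph{Proc. 54th FOCS}, pages 410--419, 2013.

\bibitem{Chan23}
T.~M. Chan.
Minimum $L_\infty$ Hausdorff distance of point sets under translation: Generalizing Klee's measure problem.
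In \emph{Proc. 39th SoCG}, LIPIcs 258, pages 24:1--24:13, 2023. Statement numbers refer to arXiv:2303.09122.

\bibitem{CDEK99}
L.~P. Chew, D.~Dor, A.~Efrat, and K.~Kedem.
Geometric pattern matching in $d$-dimensional space.
\emph{Discrete Comput. Geom.}, 21(2):257--274, 1999.

\bibitem{CK98}
L.~P. Chew and K.~Kedem.
Getting around a lower bound for the minimum Hausdorff distance.
\emph{Comput. Geom.}, 10(3):197--202, 1998.

\bibitem{FJ84}
G.~N. Frederickson and D.~B. Johnson.
Generalized selection and ranking: Sorted matrices.
\emph{SIAM J. Comput.}, 13(1):14--30, 1984.

\bibitem{HK90}
D.~P. Huttenlocher and K.~Kedem.
Computing the minimum Hausdorff distance for point sets under translation.
In \emph{Proc. 6th SoCG}, pages 340--349, 1990.

\bibitem{OY91}
M.~H. Overmars and C.-K. Yap.
New upper bounds in Klee's measure problem.
\emph{SIAM J. Comput.}, 20(6):1034--1045, 1991.

\end{thebibliography}

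\end{document}
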